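\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OF}{\mathcal O_F}
\newcommand{\OFp}{\mathcal O_F^{*,+}}
\newcommand{\rM}{\mathrm r_M}
\newcommand{\lck}{\textup{\textsc{lck}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{lm}[te]{Lemma}
\newtheorem*{te*}{Theorem}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\begin{document}

\title[The rank of Oeljeklaus-Toma manifolds]{Complex conjugation and the rank of Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

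\begin{abstract}
Parton and Vuletescu proved that the rank of a locally conformal K\"ahler Oeljeklaus-Toma manifold equals $b_1$ or $b_1/2$. We give a short proof, based on whether complex conjugation preserves the underlying number field. If it does not, one Galois automorphism shows that the rank is $b_1$. If it does, it arranges the $b_1$ real embeddings in pairs, and the rank is the number of pairs. Two short lemmas extend the proof to every locally conformal K\"ahler metric on every Oeljeklaus-Toma manifold.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{locally conformal K\"ahler} (\lck) manifold $M$ is the quotient of a K\"ahler manifold by a group of holomorphic homotheties. The dilation factors form a subgroup of $\R^+$, whose rank $\rM$ was introduced in \cite{GOPP}. It lies between $0$ and the first Betti number $b_1(M)$. The first examples with $1<\rM<b_1(M)$ were found by Parton and Vuletescu \cite{PV}, among the manifolds $M(F,U)$ that Oeljeklaus and Toma \cite{OT} attach to a number field $F$ and a group of units $U$. These examples come from the following result, of which we give a simpler proof.

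\begin{te*}
Let $M=M(F,U)$ be an Oeljeklaus-Toma manifold, endowed with any \lck\ metric. If $F$ is a quadratic extension of a totally real field, then $\rM=b_1(M)/2$. Otherwise, and in particular when $[F:\Q]$ is odd, $\rM=b_1(M)$.
\end{te*}

The only earlier proof known to us is that of \cite[Theorem~5.4]{PV}. It concerns the metric of \cite{OT}, for a field with a single pair $\tau,\bar\tau$ of non-real embeddings, and starts from the fact that the dilation factor of a unit $u$ is $|\tau(u)|^2$. It separates odd and even degrees, compares the coefficients of the minimal polynomial of a unit $u$ with $|\tau(u)|=1$, and proves that the proper subfields of $F$ are totally real. From this it obtains $F=\Q(u)$, constructs $E=\Q(u+1/u)$, and concludes with the relative norm and Dirichlet's theorem for $E$.

We keep the starting point, and then ask only whether $\tau(F)$ is stable under complex conjugation. Each answer gives the rank in a few lines, with no minimal polynomials, parity cases or subfields. The field $E$ is needed only afterwards, to put the criterion in the form stated above. The relevance of conjugation-stable fields to units of modulus one is known from the work of MacCluer and Parry \cite{MP} and of Daileda \cite{Dai}.

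To pass from the setting of \cite[Theorem~5.4]{PV} to an arbitrary \lck\ metric on an arbitrary Oeljeklaus-Toma manifold, one needs two facts established later. The dilation factors do not depend on the metric \cite{Vul,IO}, and an \lck\ metric can exist only when $F$ has a single pair of non-real embeddings \cite{Vul,Dub,DV}. We include short proofs of both. Thus we rely only on the construction in \cite{OT} and on textbook number theory.

Sections~\ref{secrank} and~\ref{secOT} contain the definitions. The new proof of \cite[Theorem~5.4]{PV} is in Section~\ref{secmain}, and Section~\ref{secany} deals with arbitrary metrics and fields. The number theory we use is listed in Section~\ref{background}.

\section{Presentations and rank}\label{secrank}

Let $M$ be a compact connected complex manifold of dimension at least $2$, with universal covering $K$ and deck group $\Gamma$. The lift of an \lck\ metric to $K$ is conformal to a K\"ahler metric, unique up to a constant factor. Its K\"ahler form $\Omega$ satisfies
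\[
\gamma^*\Omega=\rho(\gamma)\,\Omega,\qquad\gamma\in\Gamma,
\]
for a homomorphism $\rho\colon\Gamma\to\R^+$. In the language of \cite{GOPP,PV}, the pair $(K,\Gamma)$ is the maximal \emph{presentation} of $M$, and $\rho(\gamma)$ is the \emph{dilation factor} of $\gamma$.

\begin{de}
The \emph{rank} $\rM$ of the \lck\ manifold $M$ is the rank of the abelian group $\rho(\Gamma)$.
\end{de}

\section{Oeljeklaus-Toma manifolds}\label{secOT}

Let $F$ be a number field of degree $n=s+2t$, where $s,t>0$. Its real embeddings are $\sigma_1,\dots,\sigma_s$, and its non-real ones are $\sigma_{s+1},\dots,\sigma_n$, with $\sigma_{s+t+j}=\bar\sigma_{s+j}$. Write $\OF$ for the ring of integers and $\OFp$ for the group of units $u$ with $\sigma_1(u),\dots,\sigma_s(u)>0$. The homomorphism
\[
\ell\colon\OFp\to\R^s,\qquad \ell(u)=(\log\sigma_1(u),\dots,\log\sigma_s(u))
\]
is injective, because $\sigma_1$ is. A subgroup $U\subset\OFp$ is \emph{admissible} if $\ell(U)$ is a full lattice in $\R^s$. In particular, $U\simeq\Z^s$.

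Let $\Ha$ be the upper half-plane. Elements $a\in\OF$ and $u\in U$ act on $K=\Ha^s\times\C^t$ by
\[
T_a(z)=\bigl(z_j+\sigma_j(a)\bigr)_{1\le j\le s+t},\qquad R_u(z)=\bigl(\sigma_j(u)z_j\bigr)_{1\le j\le s+t}.
\]
For admissible $U$, the resulting action of $\Gamma=\OF\rtimes U$ is free, properly discontinuous and cocompact \cite{OT}.

\begin{de}
The quotient $M(F,U)=K/\Gamma$ is the \emph{Oeljeklaus-Toma manifold} of the pair $(F,U)$.
\end{de}

The first Betti number is given in \cite[Proposition~2.3]{OT}. We recall the commutator argument of \cite[Theorem~4.2]{PV}, since it also applies to $\rho$.

\begin{lm}\label{betti}
For $M=M(F,U)$ one has $b_1(M)=s$. For any \lck\ metric on $M$ and any $a\in\OF$ one has $\rho(T_a)=1$.
\end{lm}

\begin{proof}
Take $u\neq1$ in $U$. Since $R_uT_aR_u^{-1}=T_{ua}$, a homomorphism $\Gamma\to\R$ vanishes on $(u-1)\OF$. This subgroup has finite index in $\OF$, so the homomorphism vanishes on $\OF$. This applies to $\log\rho$, and also gives $H^1(M,\R)=\Hom(\Gamma,\R)=\Hom(U,\R)\simeq\R^s$.
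\end{proof}

We write $\rho(u)$ for $\rho(R_u)$. By the Lemma, $\rM$ is the rank of $\rho(U)$.

\section{Computing the rank}\label{secmain}

For $t=1$, Oeljeklaus and Toma define an \lck\ metric on $M(F,U)$ by $\Omega=i\partial\bar\partial\phi$, where
\[
\phi(z)=\prod_{j=1}^s\frac1{2\operatorname{Im}z_j}+|z_{s+1}|^2
\]
(we use the corrected formula of \cite{PV}). By \eqref{normone} we have $R_u^*\phi=|\sigma_{s+1}(u)|^2\phi$, so that
\begin{equation}\label{factor}
\rho(u)=|\sigma_{s+1}(u)|^2,\qquad u\in U.
\end{equation}
The next statement therefore contains \cite[Theorem~5.4 and Remark~5.6]{PV}.

\begin{te}\label{main}
Let $t=1$, and let $M=M(F,U)$ carry an \lck\ metric satisfying \eqref{factor}. Then $\rM=s/2$ if $F$ is a quadratic extension of a totally real field, and $\rM=s$ otherwise.
\end{te}

\begin{proof}
Identify $F$ with $\sigma_{s+1}(F)\subset\C$, and write $\overline F$ for its image under complex conjugation. Then $\rho(u)=u\bar u$, and the hypothesis $t=1$ reads:
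\begin{equation}\label{two}
\text{the non-real embeddings of $F$ are $x\mapsto x$ and $x\mapsto\bar x$.}
\end{equation}

\emph{If $\overline F\neq F$, then $\rM=s$.} Choose $a\in F$ with $\bar a\notin F$, and an automorphism $g$ of the normal closure of $F$ which fixes $F$ pointwise and moves $\bar a$. Then $g(\bar a)$ differs from $\bar a$ and from $g(a)=a$, so the embedding $\sigma(x)=g(\bar x)$ is real by \eqref{two}. Suppose that $u\in U$ and $u\bar u=1$. Applying $g$ gives $u=1/\sigma(u)>0$, and hence $u=|u|=1$. Thus $\rho$ is injective on $U\simeq\Z^s$.

\smallskip
\emph{If $\overline F=F$, then $\rM=s/2$.} For a real embedding $\sigma$, the map $x\mapsto\sigma(\bar x)$ is again a real embedding, and it differs from $\sigma$ because $\sigma$ is injective and $F\not\subset\R$. So the real embeddings fall into $s/2$ pairs, say $\{\sigma_1,\sigma_2\},\dots,\{\sigma_{s-1},\sigma_s\}$. It follows that $\rho(U)\subset\OFp$, and that in the coordinates $v=\ell(u)$ the map $\rho$ is
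\[
(v_1,\dots,v_s)\longmapsto(v_1+v_2,\ v_1+v_2,\ \dots,\ v_{s-1}+v_s,\ v_{s-1}+v_s).
\]
As $\ell(U)$ spans $\R^s$, the group $\ell(\rho(U))$ spans a subspace of dimension $s/2$. It is contained in $\ell(\OFp)$, which is a lattice by Dirichlet's theorem, so its rank is $s/2$.

\smallskip
It remains to restate the condition $\overline F=F$. If it holds, $F$ is quadratic over the fixed field $E=F\cap\R$ of conjugation. By \eqref{two}, every embedding of $F$ sends $E$ into $\R$, so $E$ is totally real. Conversely, if $F$ is quadratic over a subfield, it has a non-trivial automorphism. By \eqref{two} this automorphism is conjugation, so $\overline F=F$.
\end{proof}

\begin{re}\label{formula}
By \eqref{two}, the group $\Aut(F)$ has order $2$ if $\overline F=F$ and order $1$ otherwise. Both cases are thus expressed by the formula
\[
\rM=\frac{b_1(M)}{|\Aut(F)|}.
\]
\end{re}

\begin{ex}
The polynomial $X^5-4X+2$ is irreducible and has three real roots. It defines a field with $(s,t)=(3,1)$, for which $\rM=b_1(M)=3$.

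For an instance of \cite[Example~5.9]{PV}, let $\alpha$ be a root of the irreducible polynomial $X^3-3X+1$, which has two positive roots and a negative one. Then $F=\Q(\sqrt\alpha)$ is quadratic over the totally real field $\Q(\alpha)$ and has $(s,t)=(4,1)$. Here $\rM=2$ and $b_1(M)=4$.
\end{ex}

\section{Arbitrary \textsc{lck} metrics}\label{secany}

We now show that the hypotheses of Theorem~\ref{main} always hold. Throughout this Section, $M(F,U)$ carries an arbitrary \lck\ metric, and $s,t>0$ are unrestricted.

The first Lemma appears in \cite[Section~2]{Vul}. Our proof is the averaging argument of \cite[Proposition~2.9]{OT}, condensed into one integral.

\begin{lm}\label{dilation}
One has $\rho(u)=|\sigma_k(u)|^2$ for all $u\in U$ and $s<k\le s+t$.
\end{lm}

\begin{proof}
Write $z_j=x_j+iy_j$, and set
\[
\eta=dx_1\wedge\dots\wedge dx_s\wedge\bigwedge_{j>s,\ j\neq k}(dx_j\wedge dy_j),\qquad \nu=dx_k\wedge dy_k\wedge\eta.
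\]
By \eqref{normone}, $R_u^*\nu=\nu$ and $R_u^*\eta=|\sigma_k(u)|^{-2}\eta$. These forms descend to $K/\OF$, and so does $\Omega$, by Lemma~\ref{betti}.

Fixing $y=(y_1,\dots,y_s)$ defines a compact $n$-torus $X_y\subset K/\OF$, which we orient by $\nu$. On $X_y$ we have $\Omega\wedge\eta=\Omega(\partial_{x_k},\partial_{y_k})\,\nu$, so $I=\int_{X_y}\Omega\wedge\eta$ is positive. Since $\Omega\wedge\eta$ is closed, $I$ does not depend on $y$. Finally, $R_u$ induces an orientation-preserving diffeomorphism from $X_y$ onto some $X_{y'}$, whence
\[
I=\int_{X_y}R_u^*(\Omega\wedge\eta)=\rho(u)\,|\sigma_k(u)|^{-2}\,I.\qedhere
\]
\end{proof}

\begin{lm}\label{tone}
One has $t=1$.
\end{lm}

\begin{proof}
By Lemma~\ref{dilation} and \eqref{normone}, the vectors $(\log|\sigma_1(u)|,\dots,\log|\sigma_n(u)|)$, for $u\in U$, lie in the $s$-dimensional space
\[
V=\{v\in\R^n : v_{s+1}=\dots=v_n,\ \ v_1+\dots+v_n=0\}.
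\]
They span $V$, because their projections $\ell(u)$ span $\R^s$.

Suppose $t\ge2$. Then on $U$ we have the relation $\sigma_{s+1}\bar\sigma_{s+1}=\sigma_{s+2}\bar\sigma_{s+2}$, which involves four distinct embeddings. Apply to it a Galois automorphism $g$ with $g\circ\sigma_{s+1}=\sigma_1$. As $g$ permutes the embeddings, we get $\sigma_1\sigma_i=\sigma_j\sigma_k$ on $U$, for some $i,j,k\neq1$. Hence $v_1+v_i=v_j+v_k$ on all of $V$. This fails for the vector $(n-1,-1,\dots,-1)\in V$.
\end{proof}

\begin{proof}[Proof of the Theorem in the Introduction]
Lemma~\ref{tone} gives $t=1$, and Lemma~\ref{dilation} gives \eqref{factor}. So Theorem~\ref{main} applies, and $s=b_1(M)$ by Lemma~\ref{betti}.
\end{proof}

\begin{re}
Lemma~\ref{tone} was obtained in stages, in \cite{OT}, \cite{Vul}, \cite{Dub} and \cite{DV}. The idea of moving the relation by a Galois automorphism appears in \cite{Vul}, and that of reading the result as a hyperplane in logarithmic coordinates appears in \cite{DV}. Both papers do this for units that generate $F$, and treat units in proper subfields separately. That second step is where \cite{DV} needs $s\ge2t$, and acting on the embeddings themselves makes it unnecessary.

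Arguments covering all signatures are also presented by Deaconu \cite{Dea}, using heights, and by Kanda \cite[Appendix]{Kan}, who credits the idea to J.~Koizumi. We have not compared the latter argument with ours, and claim no priority for the proof of Lemma~\ref{tone}.
\end{re}

\section{Number-theoretic background}\label{background}

The following standard facts are the ones used above. See \cite{MilFGT,MilANT}.

\smallskip
\emph{Embeddings.} Every embedding into $\C$ of a subfield of $F$ extends to $F$. The normal closure $N\subset\C$, generated by all the $\sigma_i(F)$, is Galois over $\Q$, and $\Gal(N/\Q)$ permutes the $\sigma_i$ transitively by composition. An element of $N$ lying outside a subfield is moved by some automorphism of $N$ that fixes the subfield pointwise. A quadratic extension of number fields has a non-trivial automorphism, and a field is quadratic over the fixed field of any automorphism of order $2$.

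\smallskip
\emph{Integers.} The map $(\sigma_1,\dots,\sigma_{s+t})$ sends $\OF$ onto a full lattice in $\R^s\times\C^t$, and every non-zero ideal of $\OF$ has finite index. Units have norm $\pm1$, so
\begin{equation}\label{normone}
\sigma_1(u)\cdots\sigma_s(u)\,|\sigma_{s+1}(u)|^2\cdots|\sigma_{s+t}(u)|^2=1,\qquad u\in\OFp.
\end{equation}

\smallskip
\emph{Dirichlet's theorem.} The map
\[
u\longmapsto\bigl(\ell(u),\log|\sigma_{s+1}(u)|^2,\dots,\log|\sigma_{s+t}(u)|^2\bigr)
\]
sends $\OFp$ onto a full lattice in the hyperplane of $\R^{s+t}$ where the coordinates sum to zero. When $t=1$, forgetting the last coordinate identifies this hyperplane with $\R^s$, so $\ell(\OFp)$ is a full lattice in $\R^s$.

\end{document}
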